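\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
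\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\hyp}{\mathrm{hyp}}

\setenumerate{label=(\arabic*),font=\normalfont}

\begin{document}

\title[K3 surfaces of genus thirteen and Hecke correspondences]{Polarized K3 surfaces of genus thirteen and Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanemitsu and Mukai proved that a general polarized K3 surface of genus $13$ is cut out by two sections of universal bundles on the moduli space $\sN^-$ of rank two bundles with fixed odd determinant on a curve of genus $3$, and that this gives a birational correspondence between moduli spaces.
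We give a short proof of these theorems, including their hyperelliptic versions.
It consists of one vanishing theorem on $\sN^-$, valid for every curve of genus $3$, and a dimension count.
The proof also settles a question they left open on the position of a node.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sF_{13}$ be the $19$-dimensional moduli space of primitively polarized K3 surfaces $(S,h)$ with $(h^2)=24$.
Its general member has two known models: one in a Grassmann variety, due to Mukai \cite{Muk06}, and one in a moduli space of vector bundles on a curve, due to Kanemitsu and Mukai \cite{KM23}.
This article gives a short proof of the main theorems of \cite{KM23}, which we now recall.

Let $C$ be a curve of genus $3$, let $\xi$ be a line bundle of odd degree $d$ on $C$, and let $\sN^-=\SU_C(2,\xi)$ be the moduli space of stable rank two bundles with determinant $\xi$.
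It is a smooth Fano $6$-fold with $\Pic(\sN^-)=\bZ\alpha$ and $K_{\sN^-}=-2\alpha$.
Take a universal bundle $\sU$ on $\sN^-\times C$ whose restrictions $\sU_z$ ($z\in C$) to $\sN^-$ have $c_1(\sU_z)=\alpha$.
Each $\sU_z$ is globally generated and $h^0(\sU_z)=8$.
For points $p_1,p_2\in C$ and sections $s_i\in H^0(\sU_{p_i})$, put
\[
S=(s_1)_0\cap(s_2)_0,\qquad h=\alpha|_S,\qquad E_z=\sU_z|_S .
\]

\begin{theorem}[The K3 surfaces; {\cite[Theorem 1.1]{KM23}}]\label{thm:K3}
Let $C$, $p_1$, $p_2$ be arbitrary, and suppose that $S$ is smooth of codimension $4$ at each of its points.
(By the Bertini theorem, this holds for general $s_1$, $s_2$.)
Then $S$ is a K3 surface, $h$ is primitive, $(h^2)=24$, and each $E_z$ has Mukai vector $(2,h,6)$.
\end{theorem}

A \emph{datum} consists of $(C,\xi)$ and an unordered pair $\{(p_1,[s_1]),(p_2,[s_2])\}$ as in the theorem, where $[s_i]\in\bP_*(H^0(\sU_{p_i}))$.
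An isomorphism $u\colon C\to C'$ and a line bundle $A$ with $\xi\otimes A^2\simeq u^*\xi'$ identify $\SU_C(2,\xi)$ with $\SU_{C'}(2,\xi')$ by $F\mapsto u_*(F\otimes A)$.
Two data are \emph{isomorphic} if they correspond under such an identification.
The isomorphism classes form a $22$-dimensional moduli space $\sX$.

For general $(S,h)\in\sF_{13}$, the moduli space $T=\sM_S(2,h,6)$ of stable bundles is a sextic K3 surface in $\bP^4$ \cite{Muk87}.
We write $T^\vee$ for its dual variety.

\begin{theorem}[The birational correspondence; {\cite[Theorem 1.2]{KM23}}]\label{thm:main}
For a general datum, the following hold:
\begin{enumerate}
\item $(S,h)$ is general in $\sF_{13}$; that is, $\sX\to\sF_{13}$ is dominant.
\item $E_z$ is stable for every $z\in C$, and so defines a point of $T$.
\item The map $C\to T$, $z\mapsto[E_z]$, is the normalization of a hyperplane section $C'$ of $T$ with one node.
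\item The rational map
\[
\Phi\colon \sX\dashrightarrow\coprod_{(S,h)\in\sF_{13}}T^\vee
\]
which sends a datum to $(S,h,C')$ is birational.
\end{enumerate}
Moreover, the points $r_1,r_2\in C$ over the node satisfy $p_1+p_2+r_1+r_2\sim K_C$.
\end{theorem}

The last relation is stated in \cite{KM23} for hyperelliptic curves and is left open there for the others.

\begin{remark}
In \cite{KM23} the source of $\Phi$ is written as the union of the products $\bP_*(H^0(\sU_{p_1}))\times\bP_*(H^0(\sU_{p_2}))$ over the moduli space of unordered $2$-pointed curves.
The pointed curve determines this product only up to the action of the $2$-torsion line bundles, and $\Phi$ is constant on the orbits of that action.
So the union has to be read up to isomorphism, which is our $\sX$.
\end{remark}

If $C$ is hyperelliptic, then $\sN^-$ is the subvariety $\Gr(\bC^8,2,\sP)$ of $\Gr(\bC^8,2)$ defined by a simple pencil $\sP\subset S^2\bC^8$ of quadratic forms \cite{DR76}.
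Theorem~\ref{thm:K3} already covers this case.
Let $\sQ$ be the universal quotient bundle, and let $\sX^{\hyp}\subset\sX$ be the hyperelliptic locus.
The second correspondence of \cite{KM23} and its corollary are as follows.

\begin{theorem}[The hyperelliptic correspondence]\label{thm:hyp}
For a general hyperelliptic datum, the following hold:
\begin{enumerate}
\item $(S,h)$ is general in $\sF_{13}$.
\item $\sQ|_S$ is stable with Mukai vector $(2,h,6)$.
\item The rational map
\[
\Psi\colon\sX^{\hyp}\dashrightarrow\coprod_{(S,h)\in\sF_{13}}\sM_S(2,h,6)
\]
which sends a datum to $(S,h,\sQ|_S)$ is birational.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:contact}
A general member of $\sF_{13}$ is the intersection in $\Gr(\bC^8,2)$ of two copies of the $7$-dimensional contact homogeneous variety of $\Spin(7)$.
\end{corollary}

\subsection{The method and earlier work}

The only earlier proof known to us is that of \cite{KM23}.
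It specializes to hyperelliptic curves and computes cohomology by the Borel--Weil--Bott theorem on homogeneous varieties of types $A_7$, $D_4$ and $B_3$.
It then constructs the inverse maps, using residue calculations in the cohomology ring of $\sN^-$.

We work on an arbitrary curve.
On the stack of \emph{all} rank two bundles, the Hecke correspondence is a $\bP^1$-bundle in both directions, so the vanishing we need follows from the cohomology of $\bP^1$.
A single weight inequality, and a line bundle on the Jacobian in its case of equality, show that removing the unstable bundles changes nothing.
It follows that the $E_z$ are simple and that the family $\{E_z\}$ determines the datum.
Curves of genus $3$ on a symplectic surface move in at most $3$ parameters, so dominance follows from $22-3=19$.
Thus we need no special example, no intersection numbers on $\sN^-$, no cohomology of homogeneous varieties, and no inverse map.

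The tools have the following origins.
Computing cohomology by Hecke correspondences goes back to Narasimhan and Ramanan \cite{NR75}.
Lemma~\ref{lem:hecke} is the reflection argument of Demazure \cite{Dem76} in the setting of Teleman's Borel--Weil--Bott theory \cite{Tel98}.
Estimating local cohomology along unstable strata by weights is the method of Teleman \cite{Tel00} and Teleman--Woodward \cite{TW09}; we carry it out at the negative levels that occur here.
Meng \cite{Men26a,Men26b} has applied Teleman's method to K3 surfaces of genus $21$ and $15$ in quiver moduli spaces.
Theorem~\ref{thm:vanishing}~(2) is known \cite{NR75,Nar17,FK18,TT21}, and related vanishing theorems for tensor products of the $\sU_z$ appear in \cite{LN21,TT21,LM23}.
We have not found the four-point case of Theorem~\ref{thm:vanishing}~(1) in the literature.
Lemma~\ref{lem:curves} is a classical bound (cf.\ \cite{AC81}).
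From \cite{KM23} we keep the use of the Koszul complex, the idea of recovering the datum from $\{E_z\}$ and the maps $H^0(\sU_z)\to H^0(E_z)$, and the triality isomorphism of Lemma~\ref{lem:triality}.
No result of \cite{KM23} is assumed.

\subsection{Organization of the paper}

Section~\ref{sec:stack} proves the vanishing theorem.
Section~\ref{sec:S} applies it to $S$ and proves Theorem~\ref{thm:K3}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:hyp} treats hyperelliptic curves; the earlier sections do not depend on it.

\subsection{Notations and convention}

The base field is $\bC$.
\begin{itemize}
\item $\bP(V)$ and $\Gr(V,2)$ parametrize quotients of $V$, and $\bP_*(V)$ parametrizes lines in $V$.
\item A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
\item For a family $F$ of bundles on $C$, we write $F_z$ for its restriction to $z\in C$ and $\lambda(F)=\det R\Gamma(C,F)$. Both are bundles on the parameter space.
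\item On $\sN^-$ we write $\sO(1)=\sO(\alpha)$, so that $\sU_z^\vee\simeq\sU_z(-1)$.
\end{itemize}
The facts on $\sN^-$ recalled above are classical; see \cite{DN89} for $\Pic(\sN^-)$ and $K_{\sN^-}$.
The tautological line bundle of $\bP(\sU_z)$ is the pull-back, by the Hecke map, of the theta bundle on the moduli space with even determinant.
The latter is base point free \cite{Ray82} with $8$ sections \cite{Bea88}, which gives the stated properties of $\sU_z$.
Kodaira vanishing on $\bP(\sU_z)$ gives $H^i(\sU_z)=0$ for $i>0$.

\section{The moduli stack of rank two vector bundles on a curve}\label{sec:stack}

In this section $C$ is any curve of genus $3$.
For points $z_1,\dots,z_n\in C$ ($n\ge0$, repetitions allowed), we say that
\[
G=\sU_{z_1}\otimes\dots\otimes\sU_{z_n}(-t)
\]
has $n$ \emph{factors} and \emph{level} $k=n-2t$.
The level is additive in tensor products.
The bundles $\sU_z$, $\sU_z^\vee$ and $K_{\sN^-}$ have levels $1$, $-1$ and $-4$.

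\begin{theorem}[Vanishing on $\sN^-$]\label{thm:vanishing}
\hfill
\begin{enumerate}
\item If $n\le4$ and $-3\le k\le-1$, then $G$ is acyclic, except possibly when $n=4$ and $z_1+\dots+z_4\sim K_C$.
\item $\Ext^i(\sU_z,\sU_w)$ is $\bC$ if $z=w$ and $i\in\{0,1\}$, and is zero otherwise.
\end{enumerate}
\end{theorem}

For a line bundle $\xi$ of any degree, let $\sB_\xi$ be the smooth algebraic stack of rank two bundles $F$ on $C$ with an isomorphism $\det F\simeq\xi$.
Let $\sW$ be its universal bundle, and put $\sL=\lambda(\sW)^{-1}$.
Each $\sW_z$ has trivial determinant.

When $\deg\xi$ is odd, the stable locus $\sB^s_\xi$ is a $\mu_2$-gerbe over $\sN^-$, so pulling back to it preserves cohomology.
As $\chi(F)$ is odd, $\sW\otimes\sL$ descends to $\sN^-\times C$, and $\sL^2$ descends to the ample generator $\sO(1)$ \cite{DN89}.
Hence $\sU_z$ pulls back to $\sW_z\otimes\sL$, and $G$ pulls back to
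\begin{equation}\label{eq:G}
G=\sL^k\otimes\sW_{z_1}\otimes\dots\otimes\sW_{z_n}.
\end{equation}
We use \eqref{eq:G} to define $G$ on the whole of $\sB_\xi$, for every $\xi$.

\subsection{Hecke correspondence}

\begin{lemma}\label{lem:hecke}
The following hold on $\sB_\xi$, for every $\xi$:
\begin{enumerate}
\item If $k=-1$ or $k=-2$, then $G$ is acyclic.
\item If $z\neq w$, then $\sW_z\otimes\sW_w$ is acyclic.
\item $H^i(\sB_\xi,S^2\sW_z)\simeq H^{i-1}(\sB_\xi,\sO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\in C$ different from the $z_j$.
Let $\sH$ be the stack of inclusions $F'\subset F$, where $F\in\sB_\xi$ and $F/F'$ has length one and is supported at $w$.
Let $\sR$ be the line bundle on $\sH$ with fiber $F/F'$.
The projection $\pi\colon\sH\to\sB_\xi$ is the $\bP^1$-bundle $\bP(\sW_w)$, with $\sR=\sO_\pi(1)$.
The projection $\pi'\colon\sH\to\sB_{\xi(-w)}$ is the $\bP^1$-bundle of lines in $F'_w$, the line being $\ker(F'_w\to F_w)\simeq F/F'$.
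So $\sR\simeq\sO_{\pi'}(-1)$, and $\sR^2$ is the relative canonical bundle of $\pi'$.

From $\lambda(F)=\lambda(F')\otimes\sR$ we get $\pi^*G\simeq\pi'^*G\otimes\sR^{-k}$.
Pushing $\pi^*G\otimes\sR^a$ ($a\ge0$) down in the two directions gives
\[
H^i(\sB_\xi,G\otimes S^a\sW_w)\simeq
\begin{cases}
H^i(\sB_{\xi(-w)},G) & (a=k),\\
0 & (a=k+1),\\
H^{i-1}(\sB_{\xi(-w)},G) & (a=k+2).
\end{cases}
\]
For (1), take $a=0$.
If $k=-1$, use the second line; if $k=-2$, use the third line $i+1$ times.
For (2), use the second line with $G=\sW_z$.
For (3), use the third and first lines with $G=\sO$ and $w=z$.
\end{proof}

\subsection{Removing the unstable bundles}

\begin{lemma}\label{lem:unstable}
Let $\deg\xi$ be odd, $n\le4$ and $k\ge-2$.
If $(n,k)=(4,-2)$, assume that $z_1+\dots+z_4\not\sim K_C$.
Then $H^*(\sB_\xi,G)\simeq H^*(\sB^s_\xi,G)$.
\end{lemma}

\begin{proof}
We use the Harder--Narasimhan stratification (\cite{AB83}; see also \cite[\S1]{TW09}).
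For $m=1,3,5,\dots$, the stratum $\sZ_m$ is the stack of extensions
\[
0\to L\to F\to L'\to0,\qquad L'=\xi\otimes L^{-1},\quad \deg L-\deg L'=m.
\]
It is smooth, and its normal bundle $N$ has fiber $H^1(C,L^{-1}\otimes L')$, of rank $m+2$.
The substack $\sB^s_\xi\cup\sZ_1\cup\dots\cup\sZ_m$ is open and of finite type, and $\sZ_m$ is closed in it.

The codimensions tend to infinity, so only finitely many strata affect a given $H^i$.
It is therefore enough to show that $G$ has no cohomology with supports in any $\sZ=\sZ_m$.
The only nonzero local cohomology sheaf of $G$ along $\sZ$ is in degree $m+2$.
The order of poles gives it an increasing exhaustive filtration with quotients $G|_\sZ\otimes\det N\otimes S^jN$ ($j\ge0$).
We also filter each $\sW_{z}|_\sZ$ by $L_z$ and $L'_z$.
We are reduced to showing that the bundles
\[
D=\sL^k\otimes\bigotimes_{i\in I}L_{z_i}\otimes\bigotimes_{i\notin I}L'_{z_i}\otimes\det N\otimes S^jN
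\qquad(I\subset\{1,\dots,n\},\ j\ge0)
\]
are acyclic on $\sZ$.

Since $\sL|_\sZ=\lambda(L)^{-1}\otimes\lambda(L')^{-1}$, each $D$ is pulled back from the Picard stack $\sJ\simeq J\times B\bG_m$ which parametrizes $L$; here $J$ is a component of $\Pic(C)$.
The $\bG_m$-weights of $L_z$, $L'_z$, $\sL$ and $N$ are $1$, $-1$, $-m$ and $-2$.
So $D$ has weight
\begin{equation}\label{eq:weight}
(2|I|-n-4)-(k+2)m-2j\ \le\ 0,
\end{equation}
and equality holds only if $|I|=n=4$, $k=-2$ and $j=0$.

Represent $R\Gamma(C,L\otimes L'^{-1})$ by a complex $K^0\to K^1$ of vector bundles of weight $2$ on $\sJ$.
Then $\sZ$ is the quotient stack $[K^1/K^0]$ over $\sJ$.
The derived direct image of $\sO_\sZ$ on $\sJ$ is thus computed by the complex $S^\bullet(K^1)^\vee\otimes\bigwedge^\bullet(K^0)^\vee$, which is the sum of $\sO_\sJ$ and terms of negative weight.
Only weight zero contributes to cohomology on $\sJ$.
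Hence $H^*(\sZ,D)=0$ if \eqref{eq:weight} is strict, and $H^*(\sZ,D)=H^*(J,D)$ in the case of equality.

In that case $D$ is a line bundle, which we compute in additive notation.
Recall from \cite{Del87} that $\langle A,B\rangle=\lambda(A\otimes B)-\lambda(A)-\lambda(B)$ is bilinear in the families of line bundles $A$, $B$, and that $\langle A,\sO(z)\rangle=A_z$.
As $L\otimes L'=\xi$ is constant, we have $-\langle L,L'\rangle=\lambda(L)+\lambda(L')$.
Serre duality gives $\lambda(L^{-1})=\lambda(L\otimes K_C)=\lambda(L)+\langle L,K_C\rangle$.
Therefore
\[
-\det N=\lambda(L^{-1})+\lambda(L')-\langle L,L'\rangle=-2\sL+\langle L,K_C\rangle,
\]
and so
\[
D=\langle L,\ z_1+z_2+z_3+z_4-K_C\rangle .
\]
By the autoduality of the Jacobian and our assumption, this is a nontrivial element of $\Pic^0(J)$.
Such a line bundle is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
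For $k=-1$ and $k=-2$, part (1) follows from the two lemmas.
Serre duality on $\sN^-$ exchanges the levels $-1$ and $-3$, which gives the remaining case.

For (2), Lemma~\ref{lem:unstable} gives $\Ext^*(\sU_z,\sU_w)=H^*(\sB_\xi,\sW_z\otimes\sW_w)$ and $H^*(\sB_\xi,\sO)=H^*(\sN^-,\sO)=\bC$.
Now apply Lemma~\ref{lem:hecke}~(2), (3) and $\sW_z\otimes\sW_z=\sO\oplus S^2\sW_z$.
\end{proof}

\section{Cohomology groups on $S$ and proof of Theorem~\ref{thm:K3}}\label{sec:S}

Let $S$ be as in Theorem~\ref{thm:K3}, and put $\sV=\sU_{p_1}\oplus\sU_{p_2}$.

\begin{proposition}\label{prop:S}
\hfill
\begin{enumerate}
\item $H^0(\sO_S)=\bC$ and $H^1(\sO_S)=0$.
\item If $z\ne w$ and $z+w+p_1+p_2\not\sim K_C$, then $\Ext^*(E_z,E_w)=0$.
\item If $2z+p_1+p_2\not\sim K_C$, then $E_z$ is simple and $\Ext^1(\sU_z,\sU_z)\to\Ext^1(E_z,E_z)$ is injective.
\item $H^i(E_z)=0$ for all $z$ and all $i>0$.
The restriction $H^0(\sU_z)\to H^0(E_z)$ is bijective for $z\neq p_1,p_2$.
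If $p_1\ne p_2$, its kernel for $z=p_i$ is $\bC s_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Koszul resolution
\[
0\to K_{\sN^-}\to\textstyle\bigwedge^3\sV^\vee\to\bigwedge^2\sV^\vee\to\sV^\vee\to\sI_S\to0,
\]
in which $\bigwedge^2\sV^\vee=\sO(-1)^{\oplus2}\oplus(\sU_{p_1}^\vee\otimes\sU_{p_2}^\vee)$ and $\bigwedge^3\sV^\vee=\sV^\vee(-1)$.
The summands of $\bigwedge^j\sV^\vee$ have level $-j$.

Tensor it with $A=\sO$, or with $A=\sU_z^\vee\otimes\sU_w$ where $z+w+p_1+p_2\not\sim K_C$.
The terms with $j=1,2,3$ are acyclic by Theorem~\ref{thm:vanishing}~(1).
Hence
\[
H^i(A\otimes\sI_S)\simeq H^{i+3}(A\otimes K_{\sN^-})\simeq H^{3-i}(A^\vee)^\vee .
\]
For $A=\sO$ this vanishes when $i\le2$.
For $A=\sU_z^\vee\otimes\sU_w$, Theorem~\ref{thm:vanishing}~(2) shows that it vanishes for all $i$ if $z\neq w$, and for $i\le1$ if $z=w$.
The sequence $0\to A\otimes\sI_S\to A\to A|_S\to0$ now gives (1), (2) and (3).

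Next tensor the resolution with $\sU_z$.
The terms with $j=2,3,4$ have levels $-1,-2,-3$ and at most three factors, so they are acyclic.
Hence $H^i(\sU_z\otimes\sI_S)\simeq\Ext^i(\sV,\sU_z)$, and (4) follows from Theorem~\ref{thm:vanishing}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
By adjunction and Proposition~\ref{prop:S}~(1), $S$ is a (nonempty, connected) K3 surface.
Put $\sE=\sU|_{S\times C}$, and let $f\in H^2(C)$ and $\pt\in H^4(S)$ be the classes of a point.
Then $c_1(\sE)=h+df$.
As $S$ has no odd cohomology, we can write
\[
\Delta=c_1(\sE)^2-4c_2(\sE)=\beta\,\pt+\eta f\qquad(\beta\in\bZ,\ \eta\in H^2(S)).
\]
We have $\ch(\sE)=2e^{c_1(\sE)/2}(1+\Delta/8)$ and $\ch(\ad\sE)=3+\Delta$.
For general $z$ and $w$, Proposition~\ref{prop:S}~(2) gives $0=\chi(E_z,E_w)=8+\beta$.
So $\beta=-8$.

The bundle $T_{\sN^-}|_S=R^1\pr_{S*}\ad\sE$ is an extension of $E_{p_1}\oplus E_{p_2}$ by $T_S$.
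Computing its Chern character by Grothendieck--Riemann--Roch and from this extension, we get
\[
6-\eta+2\beta\,\pt=(2-24\,\pt)+2\Bigl(2+h+\frac{(h^2)+\beta}{4}\,\pt\Bigr).
\]
Hence $\eta=-2h$ and $(h^2)=24$.
Thus $\ch_2(E_z)=4$, and the Mukai vector of $E_z$ is $(2,h,6)$.
For later use we record that
\begin{equation}\label{eq:ch3}
\ch_3(\sE)=\frac{c_1(\sE)^3}{24}+\frac{c_1(\sE)\Delta}{8}=3d-(d+6)=2d-6.
\end{equation}

If $h$ is not primitive, then $h=2h'$, because $(h^2)=24$.
The bundle $E'=E_z(-h')$ has trivial determinant and $\chi(E')=4+\beta/4=2$.
Since $h^2(E')=h^0(E')$, it has a section $\sigma\neq0$.
Then $e\mapsto(e\wedge\sigma)\sigma$ is a nonzero nilpotent endomorphism of $E'$.
For general $z$ this contradicts Proposition~\ref{prop:S}~(3).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Call a datum \emph{good} if $p_1\neq p_2$ and $2z+p_1+p_2\not\sim K_C$ for all $z\in C$.
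This is an open condition.
On every curve it holds for general $p_1$, $p_2$, since $|K_C-p_1-p_2|$ then consists of one reduced divisor.

Let $\Spl_S$ be the moduli space of simple sheaves on $S$ with Mukai vector $(2,h,6)$.
By \cite{Muk84}, it is a smooth, possibly non-separated, surface with a nowhere vanishing holomorphic $2$-form.
For a good datum all the $E_z$ are simple, so we have a morphism
\[
\varphi\colon C\to\Spl_S,\qquad z\mapsto[E_z].
\]
It is generically injective by Proposition~\ref{prop:S}~(2).
The Kodaira--Spencer map $T_zC\to\Ext^1(\sU_z,\sU_z)$ is injective for every $z$ \cite[Theorem 2]{NR75}.
So $\varphi$ is an immersion (that is, $d\varphi$ is injective) by Proposition~\ref{prop:S}~(3).

\subsection{Two lemmas}

\begin{lemma}[Reconstruction]\label{lem:reconstruction}
\hfill
\begin{enumerate}
\item Let $j\colon S\to\SU_C(2,\xi)$ and $j'\colon S\to\SU_C(2,\xi')$ be morphisms such that $j^*\sU_z$ and $j'^*\sU'_z$ are simple and isomorphic for every $z\in C$.
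Then there is a line bundle $A$ on $C$, with $\xi\otimes A^2\simeq\xi'$, such that $j'(x)=j(x)\otimes A$ for all $x\in S$.
\item A good datum is determined up to isomorphism by $(S,C,\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sE$ and $\sE'$ be the pull-backs of the universal bundles to $S\times C$.
By base change, $A=\pr_{C*}(\sE^\vee\otimes\sE')$ is a line bundle and $\sE\otimes A\to\sE'$ is an isomorphism.
This proves (1).

By (1), the triple $(S,C,\varphi)$ determines the embedding $S\subset\sN^-$ up to the identifications allowed for data.
By Proposition~\ref{prop:S}~(4), the $(p_i,[s_i])$ are the only pairs $(z,[s])$ such that $s\in H^0(\sU_z)$ vanishes on $S$.
\end{proof}

\begin{lemma}[Curves on a symplectic surface]\label{lem:curves}
Let $M$ be a smooth complex surface, possibly non-separated, with a nowhere vanishing holomorphic $2$-form.
Let $\sC\to B$ be a smooth family of compact curves over a complex manifold, and let $\varphi\colon\sC\to M$ be a holomorphic map which is an immersion on each fiber $C_b$.
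Assume that each isomorphism class of pairs $(C_b,\varphi_b)$ occurs for only finitely many $b$.
Let $r_1,\dots,r_n$ ($n\ge0$) be disjoint sections on each of which $\varphi$ is constant, and assume that $h^0(K_{C_b}-\sum r_i(b))=e$ for all $b$.
Then $\dim B\le e$.
\end{lemma}

\begin{proof}
The $2$-form identifies the normal bundle $\varphi_b^*T_M/T_{C_b}$ with $K_{C_b}$.
Given $v\in T_bB$, lift it locally to $\sC$ and apply $d\varphi$.
This gives a well-defined section of the normal bundle, which vanishes at the points $r_i(b)$.
We obtain a map from $T_B$ to a vector bundle of rank $e$.

If $\dim B>e$, its kernel contains a nowhere vanishing vector field $v$ on some open subset of $B$.
As the $\varphi_b$ are immersions, $v$ has a unique holomorphic lift to $\sC$ which is killed by $d\varphi$.
The flow of this lift identifies the pairs $(C_b,\varphi_b)$ along an integral curve of $v$.
This contradicts the assumption.
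\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The curves of genus $3$ with two ordered points and no nontrivial automorphism have a fine moduli space, which is irreducible of dimension $8$.
Take $\xi=\sO(p_1)$.
The good data then form an open subset $P$ of a $\bP^7\times\bP^7$-bundle over this space.
Thus $P$ is irreducible of dimension $22$, and $P\to\sX$ is dominant with finite fibers.

\smallskip
(1)
Let $B$ be a small ball in the smooth locus of a reduced fiber of $P\to\sF_{13}$.
The surfaces over $B$ are all isomorphic, so by the Fischer--Grauert theorem we may trivialize their family as $S\times B$.
We get a family of immersions $\varphi_b\colon C_b\to\Spl_S$.
By Lemma~\ref{lem:reconstruction}~(2), Lemma~\ref{lem:curves} applies with $n=0$ and $e=3$.
So every fiber has dimension at most $3$, and the image of $P$ has dimension $19$.

\smallskip
(2)
We have $H^0(E_z(-h))=H^0(E_z^\vee)=0$.
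Indeed, a nonzero map $E_z\to\sO_S$ followed by a nonzero section of $E_z$ would be an endomorphism of rank one, while $E_z$ is simple.
By (1), $\Pic(S)=\bZ h$ for a very general point of $P$, and then this vanishing means that $E_z$ is slope stable.
Stability is an open condition and $C$ is proper.
Hence all the $E_z$ are stable over a dense open subset of $P$.

\smallskip
(3)
Assume first that $\Pic(S)=\bZ h$, and put $v=(2,h,6)$.
By \cite{Muk87} (see also \cite[Theorem 6.1.14]{HL10}), the Mukai vector of a quasi-universal family induces a Hodge isometry $v^\perp/\bZ v\simeq H^2(T,\bZ)$.
So $\Pic(T)$ is generated by the hyperplane class $\hat h$, which corresponds to $\pm(-1,0,3)$ and has degree $6$.
Its pull-back to $C$ is computed from the family $\sE$.
By \eqref{eq:ch3},
\[
\deg\varphi^*\hat h=\Bigl|\int_{S\times C}\ch(\sE)\,(1+\pt)\,(-1+3\,\pt)\Bigr|=|2d-\ch_3(\sE)|=6.
\]
As $\varphi$ is generically injective, $C'=\varphi(C)$ lies in $|\hat h|$.
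The class $[C']-\hat h$ is locally constant in families, so the same holds over a dense open subset of $P$.

The curve $C'$ has arithmetic genus $4$ and geometric genus $3$.
It therefore has exactly one singular point, which is a node or a cusp.
Since $\varphi$ is an immersion, it is a node.
The points $r_1\ne r_2$ over it satisfy $E_{r_1}\simeq E_{r_2}$.
So $r_1+r_2+p_1+p_2\sim K_C$ by Proposition~\ref{prop:S}~(2).

\smallskip
(4)
The triple $(S,h,C')$ determines $(C,\varphi)$ as the normalization of $C'$.
By Lemma~\ref{lem:reconstruction}~(2), $\Phi$ is injective on a dense open subset of the $22$-dimensional space $\sX$.
Its target is irreducible of dimension at most $19+3$.
Hence $\Phi$ is birational.
\qed

\section{The case of hyperelliptic curves}\label{sec:hyp}

\subsection{Spinor bundles}

Put $V=\bC^8$.
We view points of $\Gr(V,2)$ as planes $\Pi\subset V^\vee$, so that $\sQ$ has fiber $\Pi^\vee$.
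A nondegenerate form $q\in S^2V$ has two half-spin spaces $\Sigma_\pm$.
They have dimension $8$ and carry invariant quadratic forms.
On the variety $\Gr(V,2,q)$ of $q$-isotropic planes, the spinor bundles $\sS_\pm$ are the rank two bundles with fibers $\Sigma_\pm/\Pi\cdot\Sigma_\mp$, where the dot is Clifford multiplication.

A pencil $\sP\subset S^2V$ is \emph{simple} if it has eight distinct degenerate members.
Let $C\to\bP_*(\sP)$ be the double cover branched at them, and let $\iota$ be its involution.
The pencil can be diagonalized, so $C$ determines $\sP$ up to $\PGL(V)$.
We use the following description from \cite{DR76} and \cite[\S2]{FK18}:
\begin{itemize}
\item $\sN^-$ is the variety $\Gr(V,2,\sP)$ of planes which are isotropic for every $q\in\sP$.
\item If $z$ and $\iota z$ lie over a nondegenerate $q\in\sP$, then $\sU_z$ and $\sU_{\iota z}$ are the restrictions of the two spinor bundles of $q$.
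\end{itemize}
The whole family $\{\sU_z\}$ is constructed there from Clifford algebras.
It is therefore compatible with $\PGL(V)$ and varies holomorphically with $\sP$.

If $\sU_z=\sS_\pm|_{\sN^-}$, then $\Sigma_\pm\to H^0(\sU_z)$ is bijective.
Indeed, its kernel is a proper subspace which is invariant under the lifts to $\Spin(q)$ of the even sign changes in a diagonalizing basis.
These lifts span the even Clifford algebra, so the kernel is zero.

\begin{lemma}[Triality]\label{lem:triality}
Let $s\in\Sigma_+$ be non-isotropic.
Then there is an isomorphism $V\simeq\Sigma_-$ which induces $\sQ\simeq\sS_-$ on the zero locus $(s)_0\subset\Gr(V,2,q)$.
\end{lemma}

\begin{proof}
Identify $V$ with $V^\vee$ by $q$, so that $\sQ$ has fiber $V^\vee/\Pi^\perp$.
As $s$ is non-isotropic, $x\mapsto x\cdot s$ is an isomorphism $V^\vee\to\Sigma_-$.
At a point of $(s)_0$ we have $s\in\Pi\cdot\Sigma_-$.
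The elements of $\Pi^\perp$ anticommute with those of $\Pi$, so $\Pi^\perp\cdot s\subset\Pi\cdot\Sigma_+$.
Both sides have dimension $6$, hence they are equal.
\end{proof}

\subsection{Recovering the pencil}

From now on we consider hyperelliptic data for which $p_1$, $p_2$, $\iota p_1$, $\iota p_2$ are distinct and $s_1$, $s_2$ are non-isotropic.
They are good, since $|K_C-p_1-p_2|=\{\iota p_1+\iota p_2\}$.
Lemma~\ref{lem:triality} and Proposition~\ref{prop:S}~(4) give
\begin{equation}\label{eq:Q}
\sQ|_S\simeq E_{\iota p_1}\simeq E_{\iota p_2},\qquad V\simeq H^0(\sQ|_S).
\end{equation}
In particular, $\sQ|_S$ is simple with Mukai vector $(2,h,6)$.

\begin{lemma}\label{lem:pencil}
The kernel of $S^2V\to H^0(S^2\sQ|_S)$ is $\sP$.
\end{lemma}

\begin{proof}
Otherwise the kernel contains a net which contains $\sP$.
Let $B$ be a small neighborhood of $\sP$ in the plane of pencils in this net.
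For $b\in B$ we have a simple pencil $\sP_b$, a curve $C_b$, and an inclusion $S\subset\sN^-_b=\Gr(V,2,\sP_b)$.
By openness, the bundles $E_{b,z}=\sU_{b,z}|_S$ are simple, have no higher cohomology, and define immersions $\varphi_b\colon C_b\to\Spl_S$.
We check that Lemma~\ref{lem:curves} applies with $n=2$ and $e=1$, which contradicts $\dim B=2$.

First we construct the sections.
The restrictions $H^0(\sU_{b,z})\to H^0(E_{b,z})$ form a map of rank $8$ bundles on the total space of the curves $C_b$.
On $C$, its determinant vanishes exactly at $p_1$ and $p_2$, where the kernel is $\bC s_i$.
So on $C_b$ it vanishes at a point $p_i(b)$ near $p_i$.
The kernel there is spanned by a spinor near $s_i$, which is non-isotropic and vanishes on $S$.
Replacing $B$ by a nonempty open subset, we may take the $p_i(b)$ to be holomorphic in $b$.
Put $r_i(b)=\iota p_i(b)$.
By Lemma~\ref{lem:triality}, $\varphi_b(r_i(b))=[\sQ|_S]$ is constant.
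The points $r_1(b)$ and $r_2(b)$ are distinct and not conjugate, so $h^0(K_{C_b}-r_1(b)-r_2(b))=1$.

Next we check the finiteness assumption.
Fix $b$, and suppose that $(C_{b'},\varphi_{b'})\simeq(C_b,\varphi_b)$.
Choose $g\in\PGL(V)$ with $g\sP_{b'}=\sP_b$.
The classifying map $C_b\to\Spl_S$ of the embedding $g|_S\colon S\to\sN^-_b$ is $\varphi_b\circ u$, for some $u$ in the finite group $\Aut(C_b)$.
By Lemma~\ref{lem:reconstruction}~(1), there are only finitely many such embeddings.
Moreover $g|_S$ determines $g$, because $\sQ|_S$ is simple and $V=H^0(\sQ|_S)$.
So there are only finitely many possibilities for $\sP_{b'}=g^{-1}\sP_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By \eqref{eq:Q} and Lemma~\ref{lem:pencil}, the pair $(S,\sQ|_S)$ determines $V$, the embedding $S\subset\Gr(V,2)$ and the pencil $\sP$.
Hence it determines $(C,\varphi)$, and then the datum by Lemma~\ref{lem:reconstruction}~(2).

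The data under consideration give an irreducible subvariety $P^{\hyp}\subset P$ of dimension $21$.
By what we have just shown, each fiber of $P^{\hyp}\to\sF_{13}$ maps locally, with finite fibers, to the surface $\Spl_S$.
So the fibers have dimension at most $2$, which proves (1).

For a very general point of $P^{\hyp}$ we thus have $\Pic(S)=\bZ h$.
The proof of Theorem~\ref{thm:main}~(2) then shows that $\sQ|_S\simeq E_{\iota p_1}$ is stable for a general point, which proves (2).
Finally, $\Psi$ is a generically injective map between irreducible varieties of dimension $21$, so it is birational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
Let $q_i\in\sP$ be the form under $p_i$.
As $q_1$ and $q_2$ span $\sP$, the surface $S$ is the intersection of the two zero loci $(s_i)_0\subset\Gr(V,2,q_i)$.
Triality identifies $(s_i)_0$ with the variety of isotropic planes in the $7$-dimensional quadratic space $s_i^\perp$, which is the contact homogeneous variety of $\Spin(7)$.
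Now apply Theorem~\ref{thm:hyp}~(1).
\end{proof}

\begin{thebibliography}{Men26b}

\bibitem[AB83]{AB83}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[AC81]{AC81}
E.~Arbarello and M.~Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[Bea88]{Bea88}
A.~Beauville, \emph{Fibr\'es de rang $2$ sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta}, Bull. Soc. Math. France \textbf{116} (1988), 431--448.

\bibitem[Del87]{Del87}
P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

\bibitem[Dem76]{Dem76}
M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. \textbf{33} (1976), 271--272.

\bibitem[DN89]{DN89}
J.-M. Drezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

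\bibitem[DR76]{DR76}
U.~V. Desale and S.~Ramanan, \emph{Classification of vector bundles of rank $2$ on hyperelliptic curves}, Invent. Math. \textbf{38} (1976), 161--185.

\bibitem[FK18]{FK18}
A.~Fonarev and A.~Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 24--46.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[KM23]{KM23}
A.~Kanemitsu and S.~Mukai, \emph{Polarized K3 surfaces of genus thirteen and curves of genus three}, arXiv:2310.02078.

\bibitem[LM23]{LM23}
K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

\bibitem[LN21]{LN21}
K.-S. Lee and M.~S. Narasimhan, \emph{Symmetric products and moduli spaces of vector bundles of curves}, arXiv:2106.04872.

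\bibitem[Men26a]{Men26a}
J.~Meng, \emph{Projective models of genus $21$ K3 surfaces}, arXiv:2611.20018.

\bibitem[Men26b]{Men26b}
J.~Meng, \emph{Quiver representations on K3 surfaces}, arXiv:2612.20680.

\bibitem[Muk84]{Muk84}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Muk87]{Muk87}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[Muk06]{Muk06}
S.~Mukai, \emph{Polarized K3 surfaces of genus thirteen}, Adv. Stud. Pure Math. \textbf{45} (2006), 315--326.

\bibitem[Nar17]{Nar17}
M.~S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. \textbf{122} (2017), 53--58.

\bibitem[NR75]{NR75}
M.~S. Narasimhan and S.~Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. (2) \textbf{101} (1975), 391--417.

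\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Tel98]{Tel98}
C.~Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998), 1--57.

\bibitem[Tel00]{Tel00}
C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

\bibitem[TT21]{TT21}
J.~Tevelev and S.~Torres, \emph{The BGMN conjecture via stable pairs}, arXiv:2108.11951.

\bibitem[TW09]{TW09}
C.~Teleman and C.~T. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. (2) \textbf{170} (2009), 495--527.

\end{thebibliography}

\end{document}
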